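\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Two-sided rates of convergence to the cyclic regime\\ of the equal mitosis equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the division rate $B$ is controlled by power laws, the rescaled solutions of
$$\frac{\partial}{\partial t}u(t,x)+\frac{\partial}{\partial x}\big(xu(t,x)\big)+B(x)u(t,x)=4B(2x)u(t,2x)$$
are known to become periodic in the weighted $L^2$ space of the relative entropy. We estimate the speed of this convergence from above and from below, with absolute constants, for every $B$ having a Perron eigenvector with finite division flux. For each initial datum, the mean square distance to the periodic limit is equivalent to an explicit quadratic form. Two states one period apart differ by $O(1/t)$, uniformly in $B$ and in data of norm one. We also determine the relaxation time of the data dominated by the eigenvector, including in polynomial and stretched exponential regimes. Finally, we obtain the uniform exponential convergence left open by Bernard, Doumic and Gabriel, and characterise the rates $B$ for which it holds.
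\end{abstract}

\section*{Introduction}

Size-structured populations which grow and divide usually forget their initial state: once rescaled, the size distribution settles on a steady profile. This has been established by semigroup methods since~\cite{DHT}, and by the General Relative Entropy since~\cite{MMP}. The simplest model of bacterial division is an exception. If cells grow exponentially and split into two halves, the density $u(t,x)$ of cells of size $x$ obeys
\begin{equation}\label{eq:main}
\frac{\partial}{\partial t}u(t,x)+\frac{\partial}{\partial x}\big(xu(t,x)\big)+B(x)u(t,x)=4B(2x)u(t,2x),\qquad x>0,
\end{equation}
and the progeny of a cell of size $x$ never leaves the moving lattice $xe^t2^{\Z}$. This observation of Bell and Anderson~\cite{BA} leads to persistent oscillations of period
\[\ell:=\log2,\]
which Greiner and Nagel~\cite{GN} described on a compact interval of sizes.

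On the half-line, Bernard, Doumic and Gabriel~\cite{BDG} assumed that $B$ is positive and locally integrable and that, for some positive constants,
\begin{equation}\label{hyp:power}
B(x)\leq K_0x^{\gamma_0}\ \text{ near }0,\qquad K_1x^{\gamma_1}\leq B(x)\leq K_2x^{\gamma_2}\ \text{ near }\infty .
\end{equation}
Let $\cU$ be the Perron eigenvector and $T_t$ the solution semigroup multiplied by $e^{-t}$. Their main theorem states that $T_tu-R_tu\to0$ in $E_2=L^2(x\,dx/\cU(x))$ for each $u\in E_2$, where $R_t$ is an explicit periodic semigroup. It gives no rate, and they ask whether the convergence is uniform and exponential.

Monomial rates were then solved explicitly in~\cite{vB}. For continuous rates satisfying~\eqref{hyp:power}, Gabriel and Martin~\cite{GM} applied Harris's theorem on each lattice and proved exponential convergence in total variation with weight $x^{r_1}+x^{r_2}$, $r_1<1<r_2$. This is the closest quantitative result. Its norm is weaker than that of $E_2$, so it does not settle the question above, and it is an upper bound only. The periodic behaviour was also revisited, in several Banach spaces, through Krein--Rutman theory in~\cite{FGM}. We know of no two-sided estimate in $E_2$, and of no rate in this space when $B$ approaches the critical value $1/\log2$, at which division balances growth.

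Here we drop~\eqref{hyp:power} and ask only that $\cU$ exist, with $\int xB\,\cU<\infty$. Our main result (Theorem~\ref{th:main} in Section~\ref{sec:L2}) gives, for each datum $u$ and each $N$,
\[\frac1N\sum_{n<N}\|T_{n\ell}u-R_{n\ell}u\|_{E_2}^2\asymp K(N,u)^2,\]
where $K^2$ is an explicit quadratic form and the constants do not depend on $B$. It also gives $\|T_{t+\ell}-T_t\|\leq600/t$ for all $B$. The proof rests on a few inequalities that the period map satisfies whatever the division rate (Section~\ref{sec:lattice}), from which we build a second entropy. In Section~\ref{sec:unif} we turn to uniform estimates. We give a two-sided formula for the relaxation time of the data dominated by $\cU$, and answer the question of~\cite{BDG} positively.

\section{Eigenvalue problem and entropy on the lattices}\label{sec:lattice}

\subsection{Perron eigenvector and conservation laws}

Throughout, $B:(0,\infty)\to[0,\infty)$ is locally integrable, and we assume that there is a locally absolutely continuous $\cU>0$ such that
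\begin{equation}\label{hyp:U}\tag{H}
\begin{gathered}
\cU(x)+(x\cU(x))'+B(x)\cU(x)=4B(2x)\cU(2x),\\
\int_0^\infty x\,\cU(x)\,dx=1,\qquad\int_0^\infty xB(x)\cU(x)\,dx<\infty .
\end{gathered}
\end{equation}
This holds in the setting of~\cite{BDG}, where $\cU\in W^{1,1}$ exists and $x^\alpha\cU$ is bounded for all $\alpha\in\R$; see~\cite[Theorem~1]{DG} and~\cite[Theorem~1]{BDG}. For $1\leq q\leq\infty$, the space $E_q$ is defined by the norm of $u/\cU$ in $L^q(x\,\cU(x)dx)$.

We set $x=2^y$, $t=\ell\tau$ and
\[b(y)=\ell B(2^y),\qquad\pi(y)=\ell\,4^y\cU(2^y),\qquad\nu=b\pi,\]
so that $\pi(y)dy=x\,\cU(x)dx$. The function $\rho=\ell x^2e^{-t}u$ solves
\begin{equation}\label{eq:log}
\partial_\tau\rho+\partial_y\rho+b\rho=(b\rho)(\tau,y+1).
\end{equation}
Since $\pi'(y)=\nu(y+1)-\nu(y)$, the function $\pi(y)-\int_y^{y+1}\nu$ is constant. It is also integrable, hence
\begin{equation}\label{eq:pi}
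\pi(y)=\int_y^{y+1}\nu,\qquad\sum_{k\in\Z}\pi(y+k)=\int_\R\nu=\int_\R\pi=1 .
\end{equation}
Conversely, any positive probability density $\nu$ defines, through~\eqref{eq:pi} and $b=\nu/\pi$, a rate satisfying~\eqref{hyp:U}.

As in~\cite{GM}, we work lattice by lattice. Fix $s\in\R$ and let $b_k(\tau)$, $\nu_k(\tau)$, $\varpi_k(\tau)$ be the values of $b,\nu,\pi$ at $s+k+\tau$. Along the characteristics, \eqref{eq:log} reads
\begin{equation}\label{eq:forward}
\rho_k'=-b_k\rho_k+b_{k+1}\rho_{k+1},\qquad k\in\Z .
\end{equation}
This is the forward equation of the process $Z_\tau$ which jumps from $k$ to $k-1$ at rate $b_k(\tau)$. We give $Z_0$ the law $\pi_k:=\pi(s+k)$.

The law of $Z_\tau$ is the minimal nonnegative solution of~\eqref{eq:forward}, and $\varpi$ is a solution with the same initial value. Their difference $\tilde\rho$ satisfies $0\leq\tilde\rho\leq\varpi$ and
\[\sum_{j\leq i\leq k}\tilde\rho_i(\tau)\leq\int_0^\tau\nu_{k+1}\xrightarrow[k\to\infty]{}0 .\]
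So $Z_\tau$ has law $\varpi(\tau)$, and in particular does not explode.

Put $Y_\tau=s+\tau+Z_\tau$ and, for a function $h$ on $s+\Z$,
\[S_\tau h(y)=\E[h(Y_0)\mid Y_\tau=y],\qquad y\in s+\tau+\Z .\]
These operators satisfy $S_{\tau+\tau'}=S_{\tau'}S_\tau$. They preserve the mean and contract the $L^q$ norms, all taken with respect to $\pi$. Viewing $u/\cU$ as a function of $y$, we define the rescaled semigroup by $T_{\ell\tau}u/\cU=S_\tau(u/\cU)$. Under~\eqref{hyp:power} it is the semigroup of~\cite{BDG}: for $u\geq0$ the latter dominates the minimal solution and has the same mass.

We have
\begin{equation}\label{eq:fibres}
\|u\|_{E_q}^q=\int_0^1\sum_{k\in\Z}\pi(s+k)\Big|\frac u\cU(2^{s+k})\Big|^q\,ds .
\end{equation}
Let $P$ replace $u/\cU$ by its mean on each lattice:
\[Pu(x)=\ell\,\cU(x)\sum_{j\in\Z}(2^jx)^2u(2^jx),\qquad R_t:=T_tP=PT_t .\]
Thus $P$ is the orthogonal projection of $E_2$ on the functions for which $u/\cU$ is invariant under $x\mapsto2x$. As shown in~\cite{BDG}, these form the closed span of the dominant eigenvectors, so $R_tu$ is the periodic limit of that paper. Note that $R_{n\ell}=P$.

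\subsection{The period operator}

We keep $s$ fixed and identify functions on $s+\Z$ with sequences. The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\Z,\pi)$ or to the unweighted space $l^2(\Z)$, according to context, and $\la h\ra=\sum\pi_kh_k$. The chain $X_n=Z_n+n$ is stationary, and $Q:=S_1$ satisfies
\[\la Q^nh,g\ra=\E\big[h(X_0)\overline{g(X_n)}\big].\]
The probability of doubling in size without dividing is
\[p(x)=\exp\Big(-\int_x^{2x}\frac{B(z)}z\,dz\Big).\]
We denote by $\chi_k$ the indicator of $\{i>k\}$ and set
\[p_k=p(2^{s+k}),\qquad J_k=p_k\pi_k,\qquad p_k^*=\frac{J_k}{\pi_{k+1}},\qquad M_{jk}=\la(I-Q)\chi_k,\chi_j\ra .\]
For bounded $h$, let $h_k(\tau)=\E[h(Z_0)\mid Z_\tau=k]$ and $d_k(\tau)=h_{k+1}(\tau)-h_k(\tau)$. Then $(Qh)_{k+1}=h_k(1)$. By~\eqref{eq:forward} and~\eqref{eq:pi}, on $[0,1]$,
\begin{equation}\label{eq:h}
\varpi_kh_k'=\nu_{k+1}d_k,\qquad\varpi_k(\tau)=\int_\tau^1\nu_k+\int_0^\tau\nu_{k+1}.
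\end{equation}

\begin{lemma}\label{lem:structure}
The operators $Q$ and $Q^*$ preserve bounded nondecreasing sequences, and $p_k+p_k^*\leq1$. Moreover $M_{jk}=0$ for $j>k$, $M_{kk}=J_k$, and
\begin{equation}\label{eq:Mstep}
0\leq M_{jk}\leq p_kM_{j,k-1}\qquad(j<k).
\end{equation}
In particular
\begin{equation}\label{eq:Mprod}
M_{jk}\leq J_j\,p_{j+1}\cdots p_k=J_k\,p^*_j\cdots p^*_{k-1}\qquad(j\leq k).
\end{equation}
\end{lemma}

\begin{proof}
Two independent copies of $Z$ cannot cross without meeting. Merging them when they meet shows that $Z$ is stochastically monotone in its starting point, which is the assertion on $Q^*$. For $Q$ it suffices to take $h=\chi_j$. Then $d_k\equiv0$ for $k>j$, and
\[d_k'=-\frac{\nu_{k+1}}{\varpi_k}d_k+\frac{\nu_{k+2}}{\varpi_{k+1}}d_{k+1}\]
gives $d_k\geq0$ by downward induction.

Duhamel's formula yields
\[\pi_{k+1}=\varpi_k(1)=p_k\pi_k+\int_0^1\nu_{k+1}(\tau)e^{-\int_\tau^1b_k}d\tau\geq J_k+p_k\pi_{k+1},\]
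that is, $p_k+p_k^*\leq1$.

Since $X_1\leq X_0+1$ and both have law $\pi$, we have $M_{jk}=0$ for $j>k$ and $M_{jk}=\PP(X_0>k,\,X_1\leq j)$ for $j\leq k$. For the same reason $M_{kk}=\PP(X_0\leq k<X_1)=J_k$.

Let $j<k$, and let $\theta$ be the time at which $Z$ jumps from $k$ to $k-1$. The event $A=\{\theta\leq1\}=\{X_0\geq k\geq X_1\}$ has probability $\int_0^1\nu_k=\pi_k$, so $\PP(X_0=k\mid A)=1-p_k$. Given $\theta=\tau\leq1$, the events $\{X_0=k\}$ and $\{X_1\leq j\}$ are independent, with probabilities
\[\frac{\pi_ke^{-\int_0^\tau b_k}}{\varpi_k(\tau)}\qquad\text{and}\qquad\PP(Z_1\leq j-1\mid Z_\tau=k-1).\]
Both are nonincreasing in $\tau$: the first because $\varpi_k'\geq-b_k\varpi_k$, the second because $Z$ is nonincreasing and stochastically monotone. Chebyshev's inequality for monotone functions gives
\[M_{j,k-1}-M_{jk}=\PP(X_0=k,\,X_1\leq j)\geq(1-p_k)M_{j,k-1}.\]
This is~\eqref{eq:Mstep}. Finally \eqref{eq:Mprod} follows from it and from $J_ip_{i+1}=p_i^*J_{i+1}$.
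\end{proof}

\subsection{Entropy dissipation over one period}

We introduce the gradient $D:L^2(\Z,\pi)\to l^2(\Z)$ and its adjoint:
\[(Dh)_k=\sqrt{J_k}\,(h_{k+1}-h_k),\qquad(D^*\xi)_k=\frac{F_{k-1}-F_k}{\pi_k},\quad\text{where }F_k=\sqrt{J_k}\,\xi_k .\]
Since $|h_{k+1}-h_k|^2\leq|h_k|^2/p_k+|h_{k+1}|^2/p_k^*$, we have $\|D\|^2\leq2$. Since $F_k=\la D^*\xi,\chi_k\ra$, the operator $D^*$ is injective.

\begin{lemma}\label{lem:dissip}
For all $h\in L^2(\Z,\pi)$ we have $\|Dh\|^2\leq26\,\big(\|h\|^2-\|Qh\|^2\big)$.
\end{lemma}

\begin{proof}
By density we take $h$ bounded. Integrals are over $[0,1]$. By~\eqref{eq:h},
\[(\varpi_k|h_k|^2)'=\nu_{k+1}|h_{k+1}|^2-\nu_k|h_k|^2-\nu_{k+1}|d_k|^2 .\]
Hence $\Delta:=\|h\|^2-\|Qh\|^2=\sum_k\Delta_k$, with $\Delta_k=\int\nu_{k+1}|d_k|^2$.

We need two Hardy inequalities. The functions $\varphi=|h_k-h_k(1)|$ and $\psi=|h_k-h_k(0)|$ have derivatives bounded in modulus by $\nu_{k+1}|d_k|/\varpi_k$. As $\int_0^\tau\nu_{k+1}\leq\varpi_k(\tau)$, integration by parts gives $\int\nu_{k+1}\varphi^2\leq2\int\nu_{k+1}\varphi|d_k|$, so
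\[\int\nu_{k+1}\varphi^2\leq4\Delta_k .\]
Next let $\beta(\tau)=\int_\tau^1\nu_k$, $r=\beta/\varpi_k\in[0,1]$ and $a=\beta(1+r)\leq2r\varpi_k$. Then $a(1)=0$ and $-a'=(1+2r-r^2)\nu_k+r^2\nu_{k+1}$. Therefore
\[\int(\nu_k+r^2\nu_{k+1})\psi^2\leq2\int a\psi\psi'\leq4\int\nu_{k+1}r\psi|d_k|\leq\int r^2\nu_{k+1}\psi^2+4\Delta_k,\]
so $\int\nu_k\psi^2\leq4\Delta_k$.

Now write
\[h_{k+1}(0)-h_k(1)=\big(h_{k+1}(0)-h_{k+1}(\tau)\big)+d_k(\tau)+\big(h_k(\tau)-h_k(1)\big)\]
and take norms in $\bigoplus_kL^2(\nu_{k+1}d\tau)$. Since $\int\nu_{k+1}=\pi_{k+1}$, we get $\|h-Qh\|\leq5\sqrt\Delta$. Finally, as $J_k=\PP(X_0=k,X_1=k+1)$,
\[\|Dh\|^2\leq\E|h(X_1)-h(X_0)|^2=\Delta+\|h-Qh\|^2\leq26\Delta .\qedhere\]
\end{proof}

\section{Speed of convergence in the quadratic norm}\label{sec:L2}

The quadratic entropy dissipates $\|Dh\|^2$. We now construct a functional which dissipates $\|h\|^2$ itself. It is built on the tail sums $F_k$ of the solution, in the spirit of the antiderivative used by Perthame and Ryzhik~\cite{PR} for constant growth. As is customary in hypocoercivity~\cite{Villani}, the error terms are absorbed by adding a multiple of the first entropy.

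\subsection{A second entropy}

\begin{lemma}\label{lem:factor}
The matrix $\cM_{jk}=M_{jk}/\sqrt{J_jJ_k}$ has norm at most $3$ on $l^2(\Z)$, and
\[I-Q=D^*\cM D .\]
There are a diagonal operator $0\leq\Omega\leq I$ on $l^2(\Z)$ and an operator $W:L^2(\Z,\pi)\to l^2(\Z)$ such that
\[\cM^*\Omega=I+WD^*,\qquad\|W\|\leq2 .\]
\end{lemma}

\begin{proof}
We multiply the two forms of~\eqref{eq:Mprod} and use $p_ip_i^*\leq1/4$. This gives $\cM_{jk}\leq2^{-(k-j-1)}$ for $j<k$. As $\cM_{kk}=1$, we get $\|\cM\|\leq3$. The factorisation holds when tested on the $\chi_k$, which span a dense subspace.

Given $a\in\Z$, define $\sigma_a,\sigma_{a+1},\dots$ recursively by
\[\sum_{j=a}^kM_{jk}\sigma_j=1,\qquad k\geq a .\]
By~\eqref{eq:Mstep} and induction, $0\leq\sigma_k\leq1/J_k$. For $a\leq i\leq k$, the same inequality gives $\sum_{j=a}^{i-1}M_{jk}\sigma_j\leq p_i\cdots p_k$. Let $a\to-\infty$ along a diagonal subsequence. We obtain numbers $\sigma_k\in[0,1/J_k]$, $k\in\Z$, such that
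\[\eta_{ik}:=1-\sum_{j=i}^kM_{jk}\sigma_j\in[0,\,p_i\cdots p_k]\qquad\text{for all }i\leq k .\]
We set
\[\Omega=\operatorname{diag}(J_k\sigma_k),\qquad(Wh)_k=J_k^{-1/2}\sum_{i\leq k}\eta_{ik}\pi_ih_i .\]
In orthonormal coordinates the entries of $W$ are $\eta_{ik}\sqrt{\pi_i/J_k}$. Since $\pi_ip_i\cdots p_k=J_kp_i^*\cdots p^*_{k-1}$, their squares are at most $p_i\cdots p_k\,p^*_i\cdots p^*_{k-1}\leq4^{-(k-i)}$. Hence $\|W\|\leq2$.

If $\xi$ has finite support and $F_k=\sqrt{J_k}\xi_k$, summation by parts gives
\[\sum_{i\leq k}\eta_{ik}(F_{i-1}-F_i)=\sum_{j\leq k}M_{jk}\sigma_jF_j-F_k .\]
This says that $WD^*\xi=\cM^*\Omega\xi-\xi$, and we conclude by density.
\end{proof}

If $h=D^*\xi$, then $Q^nh=D^*\xi^n$ with $\xi^n:=(I-\cM DD^*)^n\xi$.

\begin{lemma}\label{lem:second}
For $\xi\in l^2(\Z)$, $h=D^*\xi$ and $N\geq1$,
\[\sum_{n\geq0}\|Q^nh\|^2\leq677\,\|\xi\|^2,\qquad\|\xi\|^2\leq117\sum_{n<N}\|Q^nh\|^2+13\,\|\xi^N\|^2 .\]
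\end{lemma}

\begin{proof}
Let $\Phi(\xi)=\la\Omega\xi,\xi\ra$. Since $\xi^1=\xi-\cM Dh$ and $\cM^*\Omega\xi=\xi+Wh$,
\begin{equation}\label{eq:Phi}
\Phi(\xi)-\Phi(\xi^1)=2\|h\|^2+2\operatorname{Re}\la Wh,Dh\ra-\Phi(\cM Dh).
\end{equation}
The right-hand side is at least $2\|h\|^2-4\|h\|\|Dh\|-9\|Dh\|^2\geq\|h\|^2-13\|Dh\|^2$. By Lemma~\ref{lem:dissip}, the nonnegative quantity $\Phi(\xi^n)+338\|Q^nh\|^2$ thus decreases by at least $\|Q^nh\|^2$ between $n$ and $n+1$. Its initial value is at most $677\|\xi\|^2$, which proves the first inequality.

The right-hand side of~\eqref{eq:Phi} is also at most $8\|h\|^2$, so
\[\Phi(\xi)\leq8\sum_{n<N}\|Q^nh\|^2+\|\xi^N\|^2 .\]
From $\xi=\cM^*\Omega\xi-Wh$ we get $\|\xi\|\leq3\Phi(\xi)^{1/2}+2\|h\|$. Hence $\|\xi\|^2\leq13(\Phi(\xi)+\|h\|^2)$, and the second inequality follows.
\end{proof}

\subsection{Convergence}

We return to the size variable. Write $\nabla w(x)=\frac14w(\frac x2)-w(x)$, and define for $u\in E_2$ and $t>0$
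\[K(t,u)^2=\inf_w\bigg\{\|u-Pu-\nabla w\|_{E_2}^2+\frac1t\int_0^\infty|w(x)|^2\frac{x\,dx}{p(x)\,\cU(x)}\bigg\}.\]
The infimum runs over the measurable $w$ for which the last integral is finite.

\begin{theorem}\label{th:main}
Assume~\eqref{hyp:U}. For every $u\in E_2$ and every integer $N\geq1$,
\begin{equation}\label{eq:twosided}
\frac1{3600}\,K(N,u)^2\leq\frac1N\sum_{n=0}^{N-1}\|T_{n\ell}u-R_{n\ell}u\|_{E_2}^2\leq700\,K(N,u)^2 .
\end{equation}
For every $t>0$,
\begin{equation}\label{eq:pointwise}
\|T_tu-R_tu\|_{E_2}\leq27\,K(t,u)\xrightarrow[t\to\infty]{}0
\end{equation}
and
\begin{equation}\label{eq:ritt}
\|T_{t+\ell}u-T_tu\|_{E_2}\leq\frac{600}t\,\|u\|_{E_2}.
\end{equation}
\end{theorem}

\begin{remark}
The quantity $K$ is a quadratic $K$-functional in the sense of Peetre~\cite{BL}. On each lattice the minimum equals $\la(I+tD^*D)^{-1}g,g\ra$, where $g=(u-Pu)/\cU$. The decay of each solution is thus read on the resolvent of a symmetric tridiagonal operator, although the dynamics is not reversible.
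\end{remark}

\begin{remark}
Estimate~\eqref{eq:ritt} says that $T_\ell$ is a Ritt operator, uniformly in $B$. The order $1/t$ is optimal whenever $\|T_t-R_t\|_{E_2\to E_2}\not\to0$, a case which does occur (Corollary~\ref{cor:exp}). Indeed, by~\cite[Theorem~3.1]{KMOT}, the powers of a bounded operator $T$ converge in norm as soon as $\limsup n\|T^{n+1}-T^n\|<1/e$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
To a function $w$ we associate, on the lattice $x_k=2^{s+k}$, the sequence $\xi_k=\ell x_k^2w(x_k)/\sqrt{J_k}$. Then
\begin{equation}\label{eq:dictionary}
(D^*\xi)_k=\frac{\nabla w}{\cU}(x_k),\qquad\int_0^1\|\xi\|^2ds=\int_0^\infty|w|^2\frac{x\,dx}{p\,\cU}.
\end{equation}
Let $g$ be the restriction of $(u-Pu)/\cU$ to the lattice, and let $A_N=\sum_{n<N}\|Q^ng\|^2$. By~\eqref{eq:fibres}, the middle term of~\eqref{eq:twosided} is $\frac1N\int_0^1A_N\,ds$.

\smallskip
\emph{Upper bound.} For any $\xi\in l^2(\Z)$, the contraction property and Lemma~\ref{lem:second} give
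\[A_N\leq\big(\sqrt N\|g-D^*\xi\|+\sqrt{677}\,\|\xi\|\big)^2\leq678\big(N\|g-D^*\xi\|^2+\|\xi\|^2\big).\]
It remains to integrate in $s$ and to minimise over $w$.

\smallskip
\emph{Lower bound.} Take $\xi=\cM D\sum_{n<N}Q^ng$, so that $h:=D^*\xi=g-Q^Ng$. As $\sqrt{J_k}\xi_k=\la h,\chi_k\ra$, this choice is measurable in $s$ and defines a function $w$. Since $D^*$ is injective, $\xi^N=\cM D\sum_{N\leq n<2N}Q^ng$. Lemma~\ref{lem:dissip} then gives
\[\|\xi^N\|^2\leq9N\sum_{n\geq N}\|DQ^ng\|^2\leq234\,N\|Q^Ng\|^2\leq234\,A_N .\]
Moreover $\|Q^nh\|\leq2\|Q^ng\|$. By Lemma~\ref{lem:second},
\begin{equation}\label{eq:xi}
\|\xi\|^2\leq(4\cdot117+13\cdot234)A_N=3510\,A_N .
\end{equation}
Together with $N\|g-D^*\xi\|^2=N\|Q^Ng\|^2\leq A_N$, this proves~\eqref{eq:twosided}.

\smallskip
\emph{Proof of~\eqref{eq:pointwise}.} Both $\|T_tu-R_tu\|_{E_2}$ and $K(t,u)$ are nonincreasing in $t$, so the inequality follows from~\eqref{eq:twosided} with $N=\lfloor t/\ell\rfloor+1\geq t$. A function $v\in E_2$ is orthogonal to all the $\nabla w$ if and only if $D(v/\cU)=0$ on almost every lattice, that is, $v=Pv$. The $\nabla w$ are thus dense in $\operatorname{Ker}P$, and $K(t,u)\to0$.

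\smallskip
\emph{Proof of~\eqref{eq:ritt}.} Let $n=\lfloor t/\ell\rfloor$, $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. By Lemma~\ref{lem:dissip}, there is $j\leq n_1$ with $\|DQ^jg\|^2\leq26\|g\|^2/(n_1+1)$. We apply Lemma~\ref{lem:second} to $h=(I-Q)Q^jg=D^*\cM DQ^jg$ and obtain
\[\|Q^n(I-Q)g\|^2\leq\|Q^{n_2}h\|^2\leq\frac{677\cdot9\cdot26}{(n_1+1)(n_2+1)}\|g\|^2\leq\Big(\frac{800}{n+1}\Big)^2\|g\|^2 .\]
We integrate in $s$, apply the contraction $T_{t-n\ell}$, and use $800\,\ell<600$.
\end{proof}

The theorem identifies the data which converge at a given speed, up to and including the square integrable endpoint.

\begin{corollary}
Assume~\eqref{hyp:U} and let $u\in E_2$. For $0<\alpha<1/2$, we have $\|T_tu-R_tu\|_{E_2}=O(t^{-\alpha})$ if and only if $K(t,u)=O(t^{-\alpha})$. Moreover, up to absolute constants and with infinite values allowed,
\[\sum_{n\geq0}\|T_{n\ell}u-R_{n\ell}u\|_{E_2}^2\asymp\int_0^\infty\bigg|\sum_{j\geq1}4^j(u-Pu)(2^jx)\bigg|^2\frac{x\,dx}{p(x)\,\cU(x)} .\]
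\end{corollary}

\begin{proof}
The first assertion follows from~\eqref{eq:twosided} and~\eqref{eq:pointwise}. By~\eqref{eq:dictionary}, the last integral is $\int_0^1\|\zeta\|^2ds$ with $\zeta_k=\la g,\chi_k\ra/\sqrt{J_k}$. If $\zeta\in l^2(\Z)$, then $g=D^*\zeta$ and Lemma~\ref{lem:second} gives $\sup_NA_N\leq677\|\zeta\|^2$. If $\sup_NA_N<\infty$, then $Q^Ng\to0$, so the sequence $\xi$ in~\eqref{eq:xi} tends to $\zeta$ coordinatewise. Fatou's lemma gives $\|\zeta\|^2\leq3510\sup_NA_N$.
\end{proof}

\section{Uniform estimates}\label{sec:unif}

\subsection{The relaxation time}

Uniform rates can be read on a single lattice. From now on $s=0$, so that
\[\pi_k=\ell\,4^k\cU(2^k),\qquad J_k=p(2^k)\pi_k .\]
Let $G_k=\sum_{i>k}\pi_i$ and $m_k=\min(G_k,1-G_k)$, and let $\kappa$ be the smallest integer with $G_\kappa\leq1/2$. We define
\[H_k=m_k\sum_{\kappa\leq i\leq k}\frac1{J_i}\quad(k\geq\kappa),\qquad H_k=m_k\sum_{k\leq i<\kappa}\frac1{J_i}\quad(k<\kappa),\qquad H=\sup_kH_k .\]
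Since $J_k\leq\min(\pi_k,\pi_{k+1})\leq m_k$, we have $H_k\geq1$. For $0<\e\leq1/2$ we set
\[\Theta(\e)=\sum_{k:\,m_k\geq\e}\frac{m_k}{J_k}+\max_{k:\,m_k\geq\e}H_k\log\frac{m_k}\e,\]
an empty maximum being $0$. For reversible birth-and-death chains, the constant $H$ is known to govern the spectral gap~\cite{Miclo}, and sums like the first term of $\Theta$ govern the mixing time on a finite interval~\cite{CSC}.

\begin{theorem}\label{th:unif}
Assume~\eqref{hyp:U}, and let $t\geq0$.
\begin{enumerate}
\item[(a)] Let $1\leq q\leq2$ and $\mathcal N_q(t)=\sup_{|u|\leq\cU}\|T_tu-R_tu\|_{E_q}^q$. There is an absolute constant $c>0$ such that, for all $0<\e\leq1/2$,
\begin{align*}
t\geq16\,\Theta(\e)+2\quad&\Longrightarrow\quad\mathcal N_q(t)\leq128\,\e,\\
t\leq c\,\Theta(\e)-\log(1/\e)\quad&\Longrightarrow\quad\mathcal N_q(t)\geq\e/16 .
\end{align*}
\item[(b)] We have
\[\|T_t-R_t\|_{E_2\to E_2}\leq2\exp\Big(-\frac t{4H\log2}\Big).\]
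If $H>15000$, this norm is at least $\exp(-30000\,t/H)$. In particular it equals $1$ for all $t$ when $H=\infty$.
\end{enumerate}
\end{theorem}

We first reduce the proof to the lattice $\Z$. We write $\Pi h=\la h\ra$ and
\[C_n(j,k)=\la Q^n\chi_j-G_j,\chi_k\ra .\]

\begin{lemma}\label{lem:transfer}
Let $q<\infty$, $1\leq q\leq r\leq\infty$, and let $n\geq0$ be an integer. The norm $\|T_t-R_t\|_{E_r\to E_q}$ is at most $\|Q^n-\Pi\|_{r\to q}$ if $t/\ell\geq n+1$, and at least $\|Q^n-\Pi\|_{r\to q}$ if $t/\ell\leq n-1$.
\end{lemma}

\begin{proof}
Let $\tau=t/\ell$. If $\tau\geq n+1$, then on $s+\Z$ with $0<s\leq1$ we have $S_\tau=S_{\tau-n-1+s}Q^nS_{1-s}$. The outer factors are contractions which preserve means and constants. We conclude by~\eqref{eq:fibres} and Jensen's inequality.

If $\tau\leq n-1$, extend a sequence $h$ to $\R$ by taking $S_sh$ on $s+\Z$, $0\leq s<1$. This extension is measurable. On each lattice, $\|S_sh\|_r\leq\|h\|_r$ and $\|S_{\tau+s}h-\la h\ra\|_q\geq\|Q^nh-\la h\ra\|_q$.
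\end{proof}

\subsection{Upper bounds}

The matrix $\cM-I$ has nonnegative entries. Therefore
\begin{equation}\label{eq:compare}
\la Qh,g\ra\leq\la(I-D^*D)h,g\ra\qquad\text{for bounded nondecreasing }h,g .
\end{equation}
This is a comparison inequality in the sense of Fill and Kahn~\cite{FK}, and we iterate it as they do. In the variable $F_k=\sqrt{J_k}\xi_k$, the operator $I-DD^*$ becomes
\[(\Gamma F)_k=p_kF_{k-1}+(1-p_k-p_k^*)F_k+p_k^*F_{k+1},\]
which is a Markov kernel by Lemma~\ref{lem:structure}. Taking $h=Q^n\chi_j$ and $g=\chi_k$ in~\eqref{eq:compare} gives $C_{n+1}(j,\cdot)\leq\Gamma C_n(j,\cdot)$. As $C_0(j,k)\leq m_k$, we obtain
\begin{equation}\label{eq:Cn}
C_n(j,k)\leq(\Gamma^nm)_k .
\end{equation}

\begin{lemma}\label{lem:gap}
We have $\|Q-\Pi\|_{2\to2}\leq1-\frac1{4H}$.
\end{lemma}

\begin{proof}
Let $\lambda=1/(4H)$. The discrete Hardy inequality~\cite{Muck,Miclo}, used on each side of $\kappa$, states that $\lambda\sum_k\pi_k|h_k-h_\kappa|^2\leq\|Dh\|^2$. Thus $D^*D\geq\lambda$ on $\operatorname{Ker}\Pi$. On this space $D$ is injective with dense range, so $D^*D$ is unitarily equivalent to $DD^*$. The symmetric matrix $I-DD^*$ has nonnegative entries and its quadratic form is at most $1-\lambda$, so its norm is at most $1-\lambda$. The same then holds for $I-D^*D$ on $\operatorname{Ker}\Pi$.

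Let $h\in\operatorname{Ker}\Pi$ be bounded and nondecreasing. Applying~\eqref{eq:compare} to the pairs $(h,Qh)$ and $(Q^*h,h)$ shows that $\|Qh\|$ and $\|Q^*h\|$ are at most $(1-\lambda)\|h\|$. Hence $\|(Q^*Q)^nh\|\leq(1-\lambda)^{2n}\|h\|$, and the spectral measure of $h$ for $Q^*Q$ is carried by $[0,(1-\lambda)^2]$. Such sequences span a dense subspace of $\operatorname{Ker}\Pi$.
\end{proof}

\begin{lemma}\label{lem:reflect}
We have $\|Q^n-\Pi\|_{\infty\to1}\leq16\sup_{j,k}C_n(j,k)$.
\end{lemma}

\begin{proof}
We use the reflection argument of Karlin and McGregor~\cite{KM}. Let $Z'$ be an independent copy of $Z$, and let $A$ be the event that they do not meet during $[0,n]$. Exchanging the two paths after their first meeting preserves their joint law. So if $f,f'$ are bounded antisymmetric functions, the complement of $A$ does not contribute to $\E[f(X_0,X_0')f'(X_n,X_n')]$.

Applied to $h(i)-h(i')$ and $\overline{g(j)-g(j')}$ with $|h|,|g|\leq1$, this gives $|\la(Q^n-\Pi)h,g\ra|\leq2\PP(A)$. Applied to sign functions, it gives
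\[\PP(A)=\E\big[\sgn(X_0-X_0')\sgn(X_n-X_n')\big].\]
In this expectation we replace the law of $(X_0,X_n)$, and then that of $(X_0',X_n')$, by $\pi\otimes\pi$. The final value is $0$. Since $\sgn(\cdot-i)=\chi_i+\chi_{i-1}-1$, each replacement lowers the value by at most $4\sup C_n$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $n\geq16\,\Theta(\e)$, then $(\Gamma^nm)_k\leq4\e$ for all $k$.
\end{lemma}

\begin{proof}
Call $\Theta_1$ and $\Theta_2$ the two terms of $\Theta(\e)$. If $F_k=f(G_k)$, then $(F-\Gamma F)_k/J_k$ is the slope of the chord of $f$ on $[G_{k+1},G_k]$ minus that on $[G_k,G_{k-1}]$. So for concave $f$,
\begin{equation}\label{eq:kink}
(F-\Gamma F)_k\geq J_k\big(f'(G_k-)-f'(G_k+)\big).
\end{equation}
In particular $\Gamma m\leq m$.

\smallskip
\emph{Two supersolutions.} Let $\delta\geq\e$ be such that the finite set $I_\delta=\{k:m_k\geq\delta\}$ is nonempty. Put $\lambda=1/(8\max_{I_\delta}H_k)$. Let $\mu$ be the sum, over $k\in I_\delta$, of the masses $1/J_k$ placed at the points $m_k$. Then
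\[\lambda\,\mu([z,\tfrac12])\leq\frac1{4z},\qquad\int z\,d\mu\leq\Theta_1 .\]
Let $\varphi,\psi$ be the continuous piecewise affine solutions of $-f''=\lambda f\mu$ on $[0,\infty)$ with $\varphi=1$ on $[\frac12,\infty)$ and $\psi(z)=z$ on $[0,\delta]$.

On an interval $(z_0,\frac12]$ where $\varphi>0$, the function $r(z)=\varphi'(z-)/\varphi(z)$ satisfies
\[r(z)=\lambda\,\mu([z,\tfrac12])+\int_z^{1/2}r^2 .\]
As long as the last integral is below $1/(4z)$ we have $r\leq1/(2z)$, and this in turn bounds the integral by $1/(4z)-1/2$. By continuity, $0\leq r\leq1/(2z)$ on the whole interval. Integrating the identity gives
\[\int_z^{1/2}r\leq\lambda\Theta_1+\int_z^{1/2}\zeta\,r(\zeta)^2d\zeta\leq\lambda\Theta_1+\frac12\int_z^{1/2}r .\]
Hence $\varphi$ never vanishes, and $e^{-2\lambda\Theta_1}\leq\varphi\leq1$.

The Wronskian $\psi'\varphi-\psi\varphi'$ is constant and equal to $\varphi(0)$. So $\psi/\varphi$ increases, $\psi$ is nonnegative and concave, and its slope decreases from $1$ to $\varphi(0)$. Thus $e^{-2\lambda\Theta_1}z\leq\psi(z)\leq z$.

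Both $\varphi$ and $\psi$ are concave and nondecreasing. We compose them with $\min(z,1-z)$ and apply~\eqref{eq:kink}. The sequences $F_k=\varphi(m_k)$ and $F_k=\psi(m_k)$ then satisfy $\Gamma F\leq(1-\lambda)F$ on $I_\delta$.

\smallskip
\emph{Summation over the levels.} Let $\hat X$ be a chain with kernel $\Gamma$ started at $k$, and let $\theta_\delta$ be its exit time from $I_\delta$. The two supersolutions give
\[\E\,(1-\lambda)^{-\theta_\delta}\leq e^{2\lambda\Theta_1},\qquad\E\big[m(\hat X_i);\,i<\theta_\delta\big]\leq(1-\lambda)^ie^{2\lambda\Theta_1}m_k\quad(i\geq0).\]
By the Markov property at the time $\theta_{2\delta}\leq\theta_\delta$,
\[\E\big[m(\hat X_n);\,\theta_{2\delta}\leq n<\theta_\delta\big]\leq2\delta\,e^{-\lambda(n-4\Theta_1)} .\]
Take $\delta=2^j\e$ with $j\geq1$. Then $8\lambda\Theta_2\geq j\log2$ and $n-4\Theta_1\geq16\Theta_2$, so the bound is at most $2^{1-j}\e$. If $I_\delta$ is empty, so is the event. Summing over $j$, the event $\{n<\theta_{2\e}\}$ contributes at most $2\e$ to $\E\,m(\hat X_n)$. Its complement contributes at most $2\e$ because $\Gamma m\leq m$.
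\end{proof}

\subsection{Lower bounds}

The next two lemmas are stated to the right of $\kappa$, and have mirror versions on the left. Indeed, changing $k$ into $-k$ and $Q$ into $Q^*$ exchanges $p$ and $p^*$. It preserves the monotonicity, the triangular form of $M$, the bound~\eqref{eq:Mprod} and the inequality~\eqref{eq:displ} below, which are all that the proofs use.

\begin{lemma}\label{lem:hardy}
Let $k\geq\kappa$ with $H_k\geq15000$, and let $n_0=\lfloor H_k/15000\rfloor$. There is $i\in[\kappa,k]$ such that
\[C_{rn_0}(i,i)\geq2^{-r}G_i(1-G_i)\qquad\text{for all integers }r\geq0 .\]
\end{lemma}

\begin{proof}
For real $g$, let $a=\la g-Q^ng,g\ra=\sum_{j<n}\la\cM DQ^jg,Dg\ra$. Since $\|g\|^2-\|Q^ng\|^2\leq2a$, Lemma~\ref{lem:dissip} gives $a\leq3\|Dg\|\sqrt{52\,na}$. Hence
\begin{equation}\label{eq:displ}
\E|g(X_n)-g(X_0)|^2=2a\leq936\,n\|Dg\|^2 .
\end{equation}
Choose $g$ equal to $0$ up to $\kappa$ and to $1$ from $k+1$ on, with increments proportional to $1/J_i$ in between. Then $\|Dg\|^2=G_k/H_k\leq\|g\|^2/H_k$. Set $\phi_i=\PP(X_0>i\geq X_{n_0})$. By stationarity, the Cauchy--Schwarz inequality and~\eqref{eq:displ},
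\[\sum_i(g_{i+1}^2-g_i^2)\phi_i=\frac12\E\big|g(X_{n_0})^2-g(X_0)^2\big|\leq\frac14\|g\|^2=\frac14\sum_i(g_{i+1}^2-g_i^2)G_i .\]
So $\phi_i\leq G_i/4$ for some $i\in[\kappa,k]$. The correlation $c(n)=C_n(i,i)/(G_i(1-G_i))$ then satisfies $c(n_0)\geq1/2$.

It remains to see that $c(n+n')\geq c(n)c(n')$. The number $C_{n+n'}(i,i)$ is the covariance under $\pi$ of $Q^n\chi_i$ and $Q^{*n'}\chi_i$. These sequences are nondecreasing, so their conditional covariance given $\chi_i$ is nonnegative. The covariance of their conditional expectations is $c(n)c(n')G_i(1-G_i)$.
\end{proof}

\begin{lemma}\label{lem:travel}
Let $k\geq\kappa$ and $V\in\{Q,Q^*\}$. If $\la V^n\chi_k,\chi_\kappa\ra\leq\frac34G_k$, then
\[\sum_{j=\kappa}^k\frac{G_j}{J_j}\leq20\,n+\log_2\frac1{G_k}.\]
\end{lemma}

\begin{proof}
The sequence $g=G_k^{-1}\sum_{r<n}V^r\chi_k$ is nonnegative and nondecreasing, with mean $n$. Its increments $d_i=g_{i+1}-g_i$ thus satisfy $\sum_iG_id_i\leq n$. For $\kappa\leq j\leq k$, the hypothesis gives $\la(I-V)g,\chi_j\ra\geq1/4$.

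Set $a_j=G_j/J_j$, $e_j=G_j/\pi_j$ and $f_j=p_jG_{j-1}/G_j=p_j+J_j/G_j$. Since $p_j+p_j^*\leq1$, we have $f_j\leq1$ and
\begin{equation}\label{eq:ae}
f_ja_j=e_j+1,\qquad p_j^*a_j=e_{j+1}+1,\qquad a_j\geq e_j+e_{j+1}+1 .
\end{equation}
By~\eqref{eq:Mprod}, for $\kappa\leq j\leq k$,
\begin{align*}
a_j&\leq4\sum_{i\geq j}f_{j+1}\cdots f_i\,G_id_i&&\text{if }V=Q,\\
a_j&\leq4\sum_{i\leq j}p_i^*\cdots p_{j-1}^*\,G_id_i&&\text{if }V=Q^* .
\end{align*}
In both cases $a_j\leq4n$. We multiply by $1-f_j$, respectively $1-p_j^*$, and sum over $j$. The coefficients telescope, and we find
\[\sum_{j=\kappa}^k(a_j-e_j-1)\leq4n,\qquad\text{respectively}\qquad\sum_{j=\kappa}^k(a_j-e_{j+1}-1)\leq4n .\]
With~\eqref{eq:ae} and $a_j\leq4n$, either inequality gives $\sum_{j=\kappa}^{k+1}e_j\leq8n$, and then $\sum_{j=\kappa}^k(a_j-1)\leq12n$.

Among the indices $j\in(\kappa,k]$, at most $8n$ have $e_j\geq1$, and the others satisfy $G_j<G_{j-1}/2$. As $G_\kappa\leq1/2$, we get $k-\kappa+1\leq8n+\log_2(1/G_k)$, and the result follows.
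\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unif}]
(a) If $t\geq16\Theta(\e)+2$, then~\eqref{eq:Cn} and Lemmas~\ref{lem:transfer}, \ref{lem:reflect} and~\ref{lem:upper} give $\mathcal N_1(t)\leq64\e$. Moreover $\mathcal N_q\leq2\mathcal N_1$, because $|T_tu-R_tu|\leq2\cU$ when $|u|\leq\cU$.

Suppose now that $\mathcal N_q(t)<\e/16$, and let $n=\lceil t/\ell\rceil+1$. By Lemma~\ref{lem:transfer}, $\|Q^{n'}-\Pi\|_{\infty\to q}\leq\e^{1/q}/4$ for all $n'\geq n$. Testing against $\chi_k$ or $\chi_k-1$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
C_{n'}(j,k)\leq\tfrac14\,m_k\,(\e/m_k)^{1/q}\qquad\text{for all }j,k\text{ and }n'\geq n .
\end{equation}
If $k\geq\kappa$ and $m_k\geq\e$, it follows that $\la Q^{*n}\chi_k,\chi_\kappa\ra\leq\frac34G_k$. By Lemma~\ref{lem:travel} and its mirror version, the first term of $\Theta(\e)$ is at most $40n+2\log_2(1/\e)$.

For the second term, let $m_k\geq\e$. If $H_k<15000$, then $H_k\log(m_k/\e)\leq15000\log(1/\e)$. Otherwise Lemma~\ref{lem:hardy} or its mirror version provides an index $i$ with $m_i\geq m_k$. We take $r=\lceil n/n_0\rceil$ and compare with~\eqref{eq:holder}, which gives
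\[(m_k/\e)^{1/q}\leq2^{r-1}\leq2^{n/n_0}.\]
As $n_0\geq H_k/30000$, this yields $H_k\log(m_k/\e)\leq60000\,n$. Altogether $c\,\Theta(\e)<t+\log(1/\e)$ for an absolute $c>0$, which proves the second implication.

\smallskip
(b) The norm is always at most $1$. For $t\geq\ell$, Lemmas~\ref{lem:transfer} and~\ref{lem:gap} bound it by $(1-\frac1{4H})^{t/\ell-2}$. The upper bound follows since $H\geq1$.

If $H_k\geq15000$, Lemma~\ref{lem:hardy} or its mirror version gives $\|Q^{rn_0}-\Pi\|_{2\to2}\geq2^{-r}$ for all $r$. We use Lemma~\ref{lem:transfer} and $(T_t-R_t)^j=T_{jt}-R_{jt}$, and let $j\to\infty$. This gives $\|T_t-R_t\|_{E_2\to E_2}\geq e^{-t/n_0}\geq e^{-30000\,t/H_k}$. We conclude by taking the supremum over $k$.
\end{proof}

\subsection{Illustration}

We start with the question raised in~\cite{BDG}.

\begin{corollary}\label{cor:exp}
Assume~\eqref{hyp:U}. If
\[\limsup_{x\to0}B(x)<\frac1{\log2}<\liminf_{x\to\infty}B(x),\]
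and in particular under~\eqref{hyp:power}, then $\|T_t-R_t\|_{E_2\to E_2}$ decays exponentially. If $B$ tends to $1/\log2$ at $0$ or at $\infty$, this norm equals $1$ for all $t$.
\end{corollary}

\begin{proof}
By~\eqref{eq:pi}, $G_k=\int_{k+1}^\infty\nu$ and
\begin{equation}\label{eq:tails}
\int_y^\infty(\nu-\pi)=\int_{-\infty}^y(\pi-\nu)=\int_0^1(1-z)\,\nu(y+z)\,dz\leq\pi(y).
\end{equation}
Suppose that $b\geq\beta>1$ near $+\infty$. For large $k$, \eqref{eq:tails} at $y=k+1$ gives $\pi_{k+1}\geq(1-1/\beta)m_k$. Starting from $k+1$, the process $Z$ makes at least two jumps in one period with probability at least $1-2/e$. So $J_k=M_{kk}\geq(1-2/e)\pi_{k+1}$.

Suppose that $b\leq\beta'<1$ near $-\infty$. For $-k$ large, \eqref{eq:tails} at $y=k$ gives $\pi_k\geq(1/\beta'-1)m_{k-1}$, that is, $\pi_k\geq(1-\beta')m_k$. Also $J_k\geq\pi_k/e$.

On both sides, $m_k/J_k$ is thus bounded, and $m_k$ eventually decreases by a fixed factor at each step outwards. Hence $H<\infty$.

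Suppose finally that $b\to1$ at one end, and take $y=k+1$ near this end. The common value in~\eqref{eq:tails} is then $o(m_k)$. It is also at least a constant times $\pi_{k+1}$, because $\pi'\geq-b\pi$. Therefore $H_k\geq m_k/\pi_{k+1}\to\infty$.
\end{proof}

In the critical case, Theorem~\ref{th:unif}(a) takes over. We give two examples, defined through $\nu$ as explained after~\eqref{eq:pi}. In both, $b$ is bounded, so $J_k\asymp\pi_k$. The constants now depend on the example, and the estimates hold for large $|k|$, small $\e$ and large $t$.

If $\nu(y)$ is proportional to $(1+y^2)^{-a}$ with $a>1/2$, then $B(x)\log2=1+(a+o(1))/\log_2x$ at both ends. We find $m_k\asymp|k|^{1-2a}$, $m_k/J_k\asymp|k|$ and $H_k\asymp k^2$. Thus $\Theta(\e)\asymp\e^{-2/(2a-1)}$ and
\[\mathcal N_q(t)\asymp t^{-(a-1/2)} .\]

If $\nu(y)$ is proportional to $e^{-|y|^\gamma}$ with $0<\gamma<1$, then $b(y)=1+(\frac\gamma2+o(1))\sgn(y)|y|^{\gamma-1}$. We find $\log(1/m_k)\sim|k|^\gamma$, $m_k/J_k\asymp|k|^{1-\gamma}$ and $H_k\asymp|k|^{2-2\gamma}$. Thus $\Theta(\e)\asymp(\log\frac1\e)^{(2-\gamma)/\gamma}$ and
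\[-\log\mathcal N_q(t)\asymp t^{\gamma/(2-\gamma)} .\]

\section*{Discussion}

Observed once per period, Equation~\eqref{eq:main} relaxes much like a reversible nearest-neighbour chain on a dyadic lattice, with conductances $p(x)x^2\cU(x)$. The comparison is uniform in $B$ because of a single mechanism. Long cascades of divisions are weighted by products of $p_k$ from one end and of $p_k^*$ from the other, and $p_kp_k^*\leq1/4$ whatever the division rate.

The results have limits. The average in~\eqref{eq:twosided} cannot decay faster than $1/N$ unless it vanishes, so it does not separate individual solutions which converge faster than $t^{-1/2}$. Theorem~\ref{th:unif} covers faster rates, but for classes of data, and its lower bounds say nothing about rates faster than a fixed exponential. We have not tried to optimise the numerical constants.

The proofs use the fact that a division moves a cell by exactly one step of the lattice. Oscillations are also expected for division kernels supported on several powers of a fixed ratio~\cite{BDG}. The order between trajectories is then lost, and we do not know whether estimates independent of $B$ remain true.

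\end{document}
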